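\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UB}{\mathbb{U}}
\newcommand{\VB}{\mathbb{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Le}{Lemma}[subsection]
\newtheorem{Def}[Le]{Definition}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\numberwithin{equation}{subsection}

\begin{document}
\title{Terminal distributions of martingale transforms\\ of bounded random variables and indicator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, up to weak closure, all distributions of a martingale transform of a bounded random variable or of the indicator of an event. For indicators, we also describe the joint distributions of the variable and its transform. The answer is an explicit list of linear inequalities. It expresses the Burkholder functions of Stolyarov, Vasyunin, and Zatitskii through an extremal problem on~$\BMO$, at every point of their domain and for every Borel cost function bounded from below. We also obtain a criterion for these functions to be finite.
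\end{abstract}

\section{Introduction}
\subsection{A Stein--Weiss problem for martingales}
By a theorem of Stein and Weiss~\cite{SW}, the measure of a set determines the distribution of the Hilbert transform of its indicator. Martingale transforms are less rigid: events of the same probability have transforms with many different distributions. Stolyarov, Vasyunin, and Zatitskii~\cite{SVZ} asked for the sharp estimates of~$\E f(\psi_\infty)$, where~$\psi$ is a transform of a bounded martingale or of an indicator. We treat both problems by answering the following question.

\medskip
\centerline{\bf Which distributions can such a martingale transform have?}
\medskip

As in~\cite{SVZ}, martingales are simple: they take finitely many values and stop after finitely many steps. The filtration starts with the trivial $\sigma$-field and is not fixed in advance. Let~$|\varphi_n|\leq1$ and~$d\psi_n=\alpha_n\,d\varphi_n$, where~$\{\alpha_n\}$ is predictable and~$|\alpha_n|\leq 1$. The transform is \emph{unimodular} if~$|\alpha_n|=1$ for all~$n$. The pair~$(\psi_n,\varphi_n)$ moves in the strip
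\[
\Sigma=\{z\in\R^2\mid |z_2|\leq1\}
\]
along the directions~$(\alpha,1)$ with~$|\alpha|\leq1$. We call these directions \emph{steep}, and the two with~$|\alpha|=1$ \emph{diagonal}. The words \emph{steeply concave} and \emph{diagonally concave} refer to concavity along them. A function on~$\Sigma$ is \emph{even} if it is even in~$z_2$.

One more step with~$\alpha=0$ makes~$|\varphi_\infty|=1$ and does not change~$\psi_\infty$. So let~$\LL(x)$ be the set of the laws of~$(\psi_\infty,\varphi_\infty)$ with~$(\psi_0,\varphi_0)=x$ and~$|\varphi_\infty|=1$. Let~$\LL_0(x)$ consist of those that come from unimodular transforms.

\subsection{Burkholder's functions and earlier results}
For~$g\colon\partial\Sigma\to\R$, put
\begin{equation}
\UB[g](x)=\sup_{\mu\in\LL(x)}\int g\,d\mu,\qquad \VB[g](x)=\sup_{\mu\in\LL_0(x)}\int g\,d\mu .
\end{equation}
Functions of this kind go back to Burkholder~\cite{Bur}. We identify~$f\colon\R\to\R$ with the symmetric data~$g(t,\pm1)=f(t)$; then~$\UB[f]$ and~$\VB[f]$ are the functions studied in~\cite{SVZ}. For a function~$\zeta$ on~$[0,1]$, let~$\|\zeta\|_{\BMO}^2$ be the supremum of its variances over subintervals, and let
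\begin{equation}
\B[f](y)=\sup\Big\{\int_0^1f(\zeta)\;\Big|\;\int_0^1\zeta=y_1,\ \int_0^1\zeta^2=y_2,\ \|\zeta\|_{\BMO}\leq1\Big\}.
\end{equation}
The main results of~\cite{SVZ} concern functions~$f$ bounded from below. They are
\begin{align}
\UB[f](x)&\leq\sup_{0\leq\delta\leq1-x_2^2}\B[f](x_1,x_1^2+\delta)&&\text{for locally bounded }f,\label{old1}\\
\VB[f](x_1,0)&=\B[f](x_1,x_1^2+1)&&\text{for continuous }f.\label{old2}
\end{align}
The first rests on~\cite{SZ}. The second uses the classification of foliations in~\cite{ISVZ} and the minimality test of Novikov~\cite{Nov}; its proof also constructs~$\VB[f]$ on all of~$\Sigma$ for sufficiently regular~$f$. Section~7.4 of~\cite{SVZ} asks when~\eqref{old1} is sharp, whether~\eqref{old2} needs continuity, and when the three functions are finite.

Asymmetric data~$g$ are studied by Vasyunin and Zatitskii~\cite{VZ} and by Vasyunin~\cite{V2,V3}. They construct local foliations for~$\VB[g]$ and solve the problem for narrow strips and for cubic polynomials. We have not been able to consult Novikov's paper~\cite{Nov2}, so we cannot exclude an overlap between it and our statements about~$\psi_\infty$ alone.

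\subsection{Description of terminal distributions}
We use the coordinates~$u=z_1+z_2$,~$v=z_1-z_2$ and write~$(p;q)$ for the point with~$u=p$,~$v=q$. A \emph{quadrant function} with vertex~$(p;q)\in\Sigma$ is
\begin{equation}
Q=\big(\sigma(u-p)\big)^+\big(\tau(v-q)\big)^+,\qquad \sigma,\tau\in\{1,-1\}.
\end{equation}
The open quadrant~$\{Q>0\}$ points right, left, up, or down when~$(\sigma,\tau)$ is $(1,1)$, $(-1,-1)$, $(1,-1)$, or~$(-1,1)$, respectively. We call~$Q$ \emph{horizontal} in the first two cases and \emph{vertical} in the other two. We say that~$Q$ \emph{contains}~$x$ if~$Q(x)>0$. These functions are classical in the study of separate convexity; see~\cite{Tar,Sve,Gue}.

Let~$\MM(x)$ be the set of probability measures~$\mu$ on~$\partial\Sigma$ with barycenter~$x$ such that
\begin{gather}
D(\mu):=1-x_2^2-\int(z_1-x_1)^2\,d\mu\geq0,\label{defect}\\
\int Q\,d\mu\geq Q(x)\ \text{ for vertical }Q,\qquad
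\int Q\,d\mu\geq Q(x)-D(\mu)\ \text{ for horizontal }Q.\label{tests}
\end{gather}
Let~$\MM_0(x)$ be its subset where~$D(\mu)=0$.

\begin{Th}\label{Joint}
For every~$x\in\Sigma$, the weak closure of~$\LL(x)$ is~$\MM(x)$, and that of~$\LL_0(x)$ is~$\MM_0(x)$. For every Borel function~$g$ bounded from below,
\[
\UB[g](x)=\sup_{\mu\in\MM(x)}\int g\,d\mu,\qquad\VB[g](x)=\sup_{\mu\in\MM_0(x)}\int g\,d\mu.
\]
\end{Th}

Abstract duality describes these closures through all steeply or diagonally concave functions. The theorem says that a two-parameter family of tests is enough.

For~$\psi_\infty$ alone the list is shorter. Put~$r=1-|x_2|$. Let~$\NN(x)$ be the set of probability measures~$\mu$ on~$\R$ with mean~$x_1$ and variance at most~$1-x_2^2$ such that
\begin{gather}
\int\limits_{t>s-1}\!\!\big((t-s)^2-1\big)\,d\mu\leq0\ \text{ for }s\geq x_1,\qquad
\int\limits_{t<s+1}\!\!\big((t-s)^2-1\big)\,d\mu\leq0\ \text{ for }s\leq x_1,\label{tails}\\
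\int(t-a)^+(b-t)^+\,d\mu\geq(x_1-r-a)^+(b-x_1-r)^+\quad\text{for }0<b-a\leq2.\label{humps}
\end{gather}
Here~$D(\mu)$ denotes~$1-x_2^2$ minus the variance, and~$\NN_0(x)$ is the subset where~$D(\mu)=0$.

\begin{Th}\label{Marginal}
For every~$x\in\Sigma$, the first marginals of the measures in~$\LL(x)$ have weak closure~$\NN(x)$, and those of the measures in~$\LL_0(x)$ have weak closure~$\NN_0(x)$. For every Borel function~$f$ bounded from below,
\[
\UB[f](x)=\sup_{\mu\in\NN(x)}\int f\,d\mu,\qquad\VB[f](x)=\sup_{\mu\in\NN_0(x)}\int f\,d\mu.
\]
\end{Th}

\subsection{Relation to $\BMO$}
The next theorem is the exact form of~\eqref{old1} and~\eqref{old2}.

\begin{Th}\label{ThBMO}
Let~$f$ be Borel and bounded from below, and let~$x\in\Sigma$. Then~$\UB[f](x)$ is the supremum of~$\int_0^1f(\zeta)$ over all~$\zeta$ such that
\[
\|\zeta\|_{\BMO}\leq1,\qquad\int_0^1\zeta=x_1,\qquad\int_0^1\zeta^2\leq x_1^2+1-x_2^2,
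\]
and the law of~$\zeta$ satisfies~\eqref{humps}. The same holds for~$\VB[f](x)$ with equality in the third condition. In particular,
\begin{equation}\label{midline}
\UB[f](x_1,0)=\sup_{0\leq\delta\leq1}\B[f](x_1,x_1^2+\delta),\qquad\VB[f](x_1,0)=\B[f](x_1,x_1^2+1).
\end{equation}
If~$0<|x_2|<1$, then~\eqref{old1} is strict for some bounded continuous~$f$.
\end{Th}

In the question of finiteness we may add a constant and assume~$f\geq0$. Put
\begin{equation}
\|f\|_*=\sup\Big\{\sum_j|I_j|\sup_{t\in I_j}e^{-|t|}f(t)\;\Big|\;I_1,\dots,I_n\text{ are disjoint intervals},\ \sum_j|I_j|^3\leq1\Big\}.
\end{equation}

\begin{Th}\label{Finite}
Let~$f\geq0$ be Borel. Then~$\UB[f](0,0)$ and~$\VB[f](0,0)$ are comparable to~$\|f\|_*$ with absolute constants. If~$\|f\|_*<\infty$, then~$\UB[f]$,~$\VB[f]$, and~$\B[f]$ are finite on their domains. Otherwise,~$\UB[f](x)=\VB[f](x)=\infty$ for~$|x_2|<1$, and~$\B[f](y)=\infty$ for~$y_1^2<y_2\leq y_1^2+1$.
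\end{Th}

For example, let~$f(k)=a_ke^k$ at positive integers and~$f=0$ elsewhere. The criterion reads~$a\in\ell^{3/2}$, whereas the sufficient condition used in~\cite{SVZ} reads~$a\in\ell^1$.

\subsection{Plan of the paper}
Section~\ref{S2} reduces Theorems~\ref{Joint} and~\ref{Marginal} to a Jensen inequality. In Section~\ref{S3} we show that a minimal diagonally concave function on a lattice decomposes into quadrant functions. This is what unimodular transforms require. General transforms need one more step, made in Section~\ref{S4}: we split the lattice function according to the sign of its mixed derivative. Section~\ref{S5} passes to the limit and proves Theorem~\ref{ThBMO}. Section~\ref{S6} contains the proof of Theorem~\ref{Finite} and some open questions. The theory of foliations is not used.

\section{Quadrant functions}\label{S2}
\subsection{Necessity of the inequalities}
A \emph{bilinear} function is a linear combination~$B$ of~$1$, $u$, $v$, and~$uv=z_1^2-z_2^2$. Let~$\beta_B$ be its coefficient at~$uv$. If~$\mu$ is a probability measure on~$\partial\Sigma$ with barycenter~$x$ and finite second moment, then
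\begin{equation}\label{bilin}
\int B\,d\mu=B(x)-\beta_BD(\mu).
\end{equation}
For a horizontal~$Q$ with vertex~$(p;q)$, put~$T_Q=(u-p)(v-q)-Q$. This function vanishes in the quadrant of~$Q$. By~\eqref{bilin}, the second inequality in~\eqref{tests} is equivalent to
\begin{equation}\label{Ttest}
\int T_Q\,d\mu\leq T_Q(x).
\end{equation}

\begin{Le}\label{concave}
The functions~$uv$, $-Q$ for vertical~$Q$, and~$T_Q$ for horizontal~$Q$ are steeply concave.
\end{Le}
\begin{proof}
Along a steep line,~$u$ and~$v$ are monotone in opposite senses. Hence~$uv$ is concave there. A vertical~$Q$ is a product of two non-negative convex functions that are monotone in the same sense, so it is convex. Finally, a steep line misses either the quadrant of a horizontal~$Q$ or the opposite quadrant. In the first case,~$T_Q=(u-p)(v-q)$ on the line. In the second,~$-T_Q$ equals the sum of the two vertical functions with the same vertex.
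\end{proof}

For a steeply concave~$G$, the sequence~$G(\psi_n,\varphi_n)$ is a supermartingale. For a unimodular transform,~$\psi_n^2-\varphi_n^2$ is a martingale. Thus~$\LL(x)\subset\MM(x)$ and~$\LL_0(x)\subset\MM_0(x)$.

Let us check that the law of~$\psi_\infty$ lies in~$\NN(x)$. We may assume~$x_2\leq0$, since the signs of~$\varphi$ and~$\alpha$ can be changed together. For the left quadrant with vertex~$z=(s,0)$,
\begin{equation}\label{trace1}
T_Q(t,\pm1)=\big((t-s)^2-1\big)\mathbf{1}_{t>s-1},
\end{equation}
and~$T_Q(x)\leq0$ if~$s\geq x_1$. This and the symmetric fact for right quadrants give~\eqref{tails}. For the down quadrant with vertex~$z=\big(\frac{a+b}2,\frac{b-a}2-1\big)$, where~$0<b-a\leq2$,
\begin{equation}\label{trace2}
Q(t,-1)=(t-a)^+(b-t)^+,\quad Q(t,1)=0,\quad Q(x)=(x_1-r-a)^+(b-x_1-r)^+.
\end{equation}
This gives~\eqref{humps}. All these conditions pass to weak limits. Indeed, the integrands are continuous and grow at most quadratically, while~$\E(\psi_\infty-\psi_0)^4$ is uniformly bounded by Burkholder's inequality~\cite{Bur}.

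\subsection{Reduction to a Jensen inequality}
\begin{St}\label{Key}
Let~$G\colon\Sigma\to\R$ be bounded and diagonally concave, with Borel boundary values, and let~$|x_2|<1$. In each statement below, assume that~$D(\mu)=0$ or that~$G$ is steeply concave.
\begin{enumerate}
\item If~$\mu\in\MM(x)$, then~$\int G\,d\mu\leq G(x)$.
\item If~$\mu\in\NN(x)$ and~$G$ is even, then~$\int G(t,-1)\,d\mu(t)\leq G(x)$.
\end{enumerate}
\end{St}

\begin{proof}[Derivation of Theorems~\ref{Joint} and~\ref{Marginal}]
If~$|x_2|=1$, each set in question consists of one point mass. Let~$|x_2|<1$, and let~$g$ be bounded and Borel. The usual concatenation of martingales shows that~$\UB[g]$ is steeply concave,~$\VB[g]$ is diagonally concave, and the sets~$\LL(x)$ and~$\LL_0(x)$ are convex. Both functions are bounded, equal~$g$ on~$\partial\Sigma$, and are even if~$g$ is symmetric.

Proposition~\ref{Key} bounds the four suprema in the theorems by~$\UB$ and~$\VB$. The reverse bounds follow from the inclusions proved above. If~$g$ is only bounded from below, apply this to~$\min(g,n)$ and use monotone convergence. The statements on closures follow from the case of bounded continuous data by the Hahn--Banach theorem.
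\end{proof}

\section{Lattice solutions}\label{S3}
\subsection{Kinks}
Fix~$h>0$,~$\theta\in\R$, and an integer~$N\geq3$ with~$Nh<2$. The \emph{lattice lines} $u\in\theta+h\Z$ and~$v\in\theta+h\Z$ define nodes, edges, and square cells. We work in the strip
\[
\Pi=\{|u-v|\leq(N-1)h\}=\{|z_2|\leq w\},\qquad w=(N-1)h/2,
\]
and consider only the cells whose interiors meet~$\Pi$. Their vertices satisfy~$|u-v|\leq Nh$. Lattice lines meet~$\partial\Pi$ at nodes.

Let~$F$ be continuous on~$\Pi$ and bilinear on each cell. Let~$\beta_F$ be its coefficient at~$uv$, regarded as a function of the cell. The \emph{kinks} of~$F$ on the lattice lines~$u=p$ and~$v=q$ are
\[
k_p(v)=F_u(p-0;v)-F_u(p+0;v),\qquad l_q(u)=F_v(u;q-0)-F_v(u;q+0).
\]
Each kink is a continuous function on the segment that~$\Pi$ cuts from its line, and it is affine on the edges. On an edge,
\begin{equation}\label{slope}
k_p'=\beta_F(\text{the cell on the side }u<p)-\beta_F(\text{the cell on the side }u>p),
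\end{equation}
and similarly for~$l_q$.

\begin{Def}
The function~$F$ is a \emph{lattice solution} if its kinks are non-negative and~$k_p(q)\,l_q(p)=0$ at every node~$(p;q)\in\Pi$.
\end{Def}

Lattice solutions are diagonally concave. The next lemma is a discrete form of the familiar device of differentiating a Bellman equation twice.

\begin{Le}\label{convexkinks}
The kinks of a lattice solution are convex. At a node~$(p;q)$ in the interior of~$\Pi$, the jump of~$k_p'$ equals the jump of~$l_q'$.
\end{Le}
\begin{proof}
By~\eqref{slope}, both jumps equal the sum of~$\beta_F$ over the cells above and below the node minus its sum over the cells to the left and right. One of the two kinks vanishes at the node and so has a minimum there. Hence the common jump is non-negative.
\end{proof}

The discretization below is used in Section~7.3 of~\cite{SVZ} for numerical experiments.

\begin{Le}\label{approx}
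Let~$G$ be diagonally concave on~$\Sigma$, with~$|G|\leq M$. Let~$|x_2|<1$ and~$\eps>0$. There are a lattice with~$w>\max(1-\eps,|x_2|)$, whose lines miss~$x$, and a lattice solution~$V$ such that
\[
-M\leq V\leq G\ \text{ on }\Pi,\qquad V\geq G-\eps\ \text{ on }\partial\Pi.
\]
The coefficients~$\beta_V$ and the kinks of~$V$ are bounded. If~$G$ is even, so is~$V$.
\end{Le}
\begin{proof}
Fix the product~$Nh<2$ close to~$2$. Take~$N$ large, and choose~$\theta$ so that the lattice lines miss~$x$. Being bounded and diagonally concave,~$G$ is Lipschitz on~$\{|u-v|\leq Nh\}$, with a constant that does not depend on~$N$.

Consider the functions on the nodes of this strip that equal~$G$ when~$|u-v|=Nh$ and have non-positive second differences in~$u$ and in~$v$ at all nodes of~$\Pi$. The function~$G$ is one of them, and all of them are at least~$-M$. Their infimum~$V$ belongs to the same class, and it is even if~$G$ is. At each node of~$\Pi$ one of the second differences of~$V$ vanishes, since otherwise we could lower~$V$ at that node. Hence the bilinear interpolation of~$V$ is a lattice solution. Its coefficients and kinks are at most~$4M/h^2$ and~$4M/h$ in absolute value. Diagonal concavity of~$G$ gives~$V\leq G$ on each cell.

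The set~$\partial\Pi$ is covered by the cells that have a vertex with~$|u-v|=Nh$. Any vertex~$z$ of such a cell is at most two steps along a lattice line from a node~$z'$ with~$|u-v|=Nh$. Concavity along this line gives~$V(z)\geq G(z')-2M/N$. By the Lipschitz bound,~$V\geq G-O(1/N)$ on~$\partial\Pi$.
\end{proof}

\subsection{Decomposition into quadrant functions}
\begin{St}\label{decomp}
Let~$F$ be a lattice solution, and let~$x$ be an interior point of~$\Pi$ off the lattice lines. There is a function
\begin{equation}\label{tildeF}
\tilde F=B-\sum_{Q\ \mathrm{vertical}}c_QQ+\sum_{Q\ \mathrm{horizontal}}c_QT_Q
\end{equation}
such that~$\tilde F-F$ is non-negative and diagonally convex on~$\Pi$ and vanishes at~$x$. Here~$B$ is bilinear,~$c_Q>0$, and each~$Q$ contains~$x$ and has its vertex at a node of~$\Pi$. Moreover\textup:
\begin{enumerate}
\item if~$\beta_F\geq0$ on all cells, then~$\beta_B\geq0$\textup;
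\item if~$F$ is even and~$x_2\leq0$, we may also require that~$B$ is even, that the horizontal~$Q$ have vertices on the midline~$z_2=0$, and that the vertical~$Q$ point down and have vertices below the midline.
\end{enumerate}
\end{St}
\begin{proof}
On each lattice line choose a node where the kink is minimal. By Lemma~\ref{convexkinks}, if~$q^*$ is the chosen point for~$k_p$, then
\[
k_p(v)=k_p(q^*)+\sum_{q\geq q^*}a_q(v-q)^++\sum_{q\leq q^*}a_q'(q-v)^+,\qquad a_q,a_q'\geq0.
\]
We omit the terms that vanish identically in~$\Pi$. We regard each remaining term of the sums as an open \emph{ray} from the node~$(p;q)$, with weight~$a_q$ or~$a_q'$. We treat~$l_q$ in the same way. Opposite rays on one line are disjoint. The kink is positive on a ray, so \emph{two rays never cross in~$\Pi$}.

At an interior node, the rays parallel to the $u$-axis and those parallel to the $v$-axis have the same total weight, by Lemma~\ref{convexkinks}. So we can give weights~$c_Q\geq0$ to the four quadrants at this node in such a way that the weight of each ray is the sum of the weights of the two adjacent quadrants. At a boundary node, a ray points into~$\Pi$ and is a side of one horizontal quadrant, whose other side lies outside~$\Pi$. We give this quadrant the weight of the ray.

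The kinks of~$-Q$ are~$(\tau(v-q))^+$ and~$(\sigma(u-p))^+$, and~$T_Q$ has the same kinks. Thus the weighted quadrants account for all the rays. The constant~$k_p(q^*)$ is the kink of~$-k_p(q^*)(\pm(u-p))^+$; we choose the sign so that this function vanishes at~$x$. A function without kinks is bilinear. Therefore, on~$\Pi$,
\begin{equation}\label{full}
F=B-\sum_{Q\ \mathrm{vertical}}c_QQ+\sum_{\substack{Q\ \mathrm{horizontal}\\ Q(x)>0}}c_QT_Q-\sum_{\substack{Q\ \mathrm{horizontal}\\ Q(x)=0}}c_QQ-E,
\end{equation}
where~$E\geq0$ is convex and~$E(x)=0$. The sums are locally finite, because a quadrant with a distant vertex either contains a given bounded part of~$\Sigma$ or misses it. We obtain~$\tilde F$ by dropping~$E$ and all the quadrants that do not contain~$x$.

\emph{Proof of the first statement.} By~\eqref{full},~$\beta_B=\beta_F(x)-\sum c_Q$, where the sum is over the vertical quadrants containing~$x=(u_0;v_0)$. If there are none, we are done. Suppose that one of them points down; the other case is symmetric. Among the down quadrants of positive weight containing~$x$, choose~$\{u<p,\ v>q\}$ with the largest~$p$.

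No up quadrant~$\{u>p',\ v<q'\}$ of positive weight contains~$x$. Otherwise two rays would cross at~$(p;q')$, and this point is in~$\Pi$ since~$p'-q'<p-q'<p-q$.

Move from~$x$ along~$v=v_0$ to a point~$y$ just beyond~$(p;v_0)$. The path stays in~$\Pi$, since~$p-v_0<p-q$. It meets no ray directed towards smaller~$v$. On the line~$u=p$, such a ray would overlap an opposite ray. On a line~$u=p'<p$, it would cross the ray~$\{u<p,\ v=q\}$ at~$(p';q)\in\Pi$. On the other hand, the path crosses a side of every down quadrant containing~$x$. By~\eqref{slope},~$\beta_F(x)-\beta_F(y)\geq\sum c_Q$. Hence~$\beta_B\geq\beta_F(y)\geq0$.

\emph{Proof of the second statement.} Evenness means that~$F$ is invariant under~$u\leftrightarrow v$. So~$k_p=l_p$, and~$k_p(p)=0$. Choose all the minimum points on the midline. Then~$E=0$, and all rays point away from the midline. Nodes below the midline carry only down quadrants, and nodes above it carry their reflections. At a node of the midline, mirror rays have equal weights, so we may use only the left and right quadrants. Each sum in~\eqref{full} is now even, and hence so is~$B$.
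\end{proof}

\section{Steeply concave functions}\label{S4}
\subsection{Splitting of a lattice solution}
Throughout this section,~$V$ is the function from Lemma~\ref{approx}. We call a cell \emph{positive} if~$\beta_V>0$ on it.

Integrating~$\beta_V^+=\max(\beta_V,0)$ in~$u$ and~$v$, we get a continuous cellwise bilinear function~$W$ with~$\beta_W=\beta_V^+$. Adding piecewise affine functions of~$u$ and of~$v$ shifts each kink by an arbitrary constant. We normalize~$W$ so that each of its kinks has minimum zero. This determines~$W$ up to an affine function; if~$V$ is even, we take~$W$ even. Put~$Y=V-W$, so that~$\beta_Y\leq0$.

\begin{Le}\label{split}
The functions~$W$ and~$Y$ are lattice solutions, and their kinks do not exceed those of~$V$. Furthermore\textup:
\begin{enumerate}
\item[\textup{(a)}] the kink of~$W$ vanishes on an edge between two non-positive cells\textup;
\item[\textup{(b)}] the kink of~$Y$ vanishes on an edge between two positive cells, provided the kink of~$V$ has a zero on the line of this edge.
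\end{enumerate}
\end{Le}
\begin{proof}
The number~$\beta_1^+-\beta_2^+$ lies between~$0$ and~$\beta_1-\beta_2$. By~\eqref{slope}, on each lattice line the kinks of~$W$ and~$Y$ are therefore minimal at a minimum point of the kink of~$V$. Their minima are zero and the minimum of the kink of~$V$, respectively. So both kinks are non-negative, and their sum is the kink of~$V$. This proves the first sentence.

In~(a) and~(b), the kink in question has minimum zero, has zero slope on the edge, and is convex by Lemma~\ref{convexkinks}. Hence it vanishes on the edge.
\end{proof}

Off the lattice lines, both~$Y_u$ and~$Y_v$ are non-increasing in~$u$ and in~$v$. Joining two points by a monotone staircase in~$\Pi$, we see that~$\partial_1Y=Y_u+Y_v$ satisfies
\begin{equation}\label{mono}
\partial_1Y(z')\leq\partial_1Y(z)\qquad\text{if }u(z')\geq u(z)\text{ and }v(z')\geq v(z).
\end{equation}
In particular,~$Y$ is concave on both lines of~$\partial\Pi$. Let~$C$ be the least concave function on~$\Pi$ with these boundary values. At an interior point~$z$, it is the supremum over~$\alpha\in\R$ of
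\[
\Phi(\alpha)=\frac{w+z_2}{2w}\,Y(z^+)+\frac{w-z_2}{2w}\,Y(z^-),\qquad z^\pm=\big(z_1+\alpha(\pm w-z_2),\pm w\big).
\]
The derivative~$\Phi'$ is a positive multiple of~$\partial_1Y(z^+)-\partial_1Y(z^-)$. By~\eqref{mono}, it is non-positive for~$\alpha>1$ and non-negative for~$\alpha<-1$. So the supremum is attained on~$[-1,1]$. Thus~$C$ is finite and continuous on~$\Pi$, and \emph{every interior point lies on a steep chord on which~$C$ is affine}.

For~$\lambda\in\R$, let~$S_\lambda$ be the set of points at which~$Y-\lambda z_1$ attains its maximum over the line~$z_2=w$, together with the analogous set for~$z_2=-w$. If~$S_\lambda$ meets both lines, an affine majorant of~$Y|_{\partial\Pi}$ touches it at all points of~$S_\lambda$. Then~$C$ is affine on the convex hull~$Z_\lambda$ of~$S_\lambda$.

\begin{Le}\label{positive}
Let~$K$ be a closed positive cell, and let~$\lambda$ be the constant value of~$\partial_1Y$ in its interior. Then~$S_\lambda$ meets both lines, and every point~$z\in K$ interior to~$\Pi$ is the center of a non-degenerate diagonal segment contained in~$Z_\lambda$.
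\end{Le}
\begin{proof}
The two diagonals through~$z$ cut closed segments~$I_+$ and~$I_-$ from the two boundary lines. We claim that~$S_\lambda$ meets both segments, contains at least one of their left endpoints, and contains at least one of their right endpoints. Since~$S_\lambda$ is closed, it suffices to prove this for~$z=(u_0;v_0)$ in the interior of~$K$.

By~\eqref{mono},~$\partial_1Y\geq\lambda$ to the left of~$I_\pm$ and~$\partial_1Y\leq\lambda$ to the right of~$I_\pm$. So~$S_\lambda$ meets both segments.

Now consider the two diagonal paths that go from~$z$ to the left until they reach~$\partial\Pi$. In this paragraph, kinks are those of~$V$ unless we say otherwise. The first path crosses lattice lines~$u=p<u_0$; call such a crossing \emph{bad} if~$k_p(v)>0$ for all~$v\leq v_0$. The second crosses lines~$v=q<v_0$; call a crossing bad if~$l_q(u)>0$ for all~$u\leq u_0$. If both paths had bad crossings, both kinks would be positive at~$(p;q)$. This is impossible, since~$p-v_0<p-q<u_0-q$ and so~$(p;q)\in\Pi$. Suppose, say, that the first path has no bad crossing. At each crossing,~$k_p$ has a zero at some~$v\leq v_0$, and so~$k_p'(v_0)\geq0$ by convexity. By~\eqref{slope},~$\beta_V$ does not decrease along the path. Hence all cells on the path are positive, and by Lemma~\ref{split}(b) the function~$Y$ is given by one affine formula on all of them. Thus~$\partial_1Y=\lambda$ at the end of the path, and this left endpoint belongs to~$S_\lambda$. The right endpoints are treated symmetrically. The claim is proved.

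Join the left endpoint lying in~$S_\lambda$ to a point of~$S_\lambda$ in the opposite segment. This chord is either a diagonal through~$z$ or passes strictly to the left of~$z$. Do the same on the right. If neither chord is a diagonal through~$z$, then~$z$ is an interior point of~$Z_\lambda$. In all cases the lemma follows.
\end{proof}

\subsection{Comparison principle}
\begin{St}\label{compare}
If the function~$G$ in Lemma~\ref{approx} is steeply concave, then~$W+C\leq G$ on~$\Pi$.
\end{St}
\begin{proof}
We first show that every interior point~$z$ of~$\Pi$ is the center of a short steep segment on which~$W$ and~$C$ are both affine. There are three cases.

Suppose that~$z$ lies in no closed positive cell. Then~$W$ is affine near~$z$ by Lemma~\ref{split}(a), and we use the steep chord of~$C$.

Suppose that~$z$ lies in a closed positive cell and no kink of~$W$ is positive at~$z$. Then~$W$ is affine near~$z$ along both diagonals, and we use Lemma~\ref{positive}.

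Finally, suppose that a kink of~$W$ is positive at~$z$, say the one on the line~$u=p$. Then~$W$ is affine along this line near~$z$. The kink is convex with minimum zero, so it is strictly monotone near~$z$. By~\eqref{slope}, on one side of the line the one or two cells adjacent to~$z$ are positive. If there are two, then~$z$ is a node, and the kink of~$V$ on the line separating them vanishes at~$z$. By Lemma~\ref{split}(b), they have the same~$\lambda$. By Lemma~\ref{positive}, the line~$u=p$ lies in~$Z_\lambda$ near~$z$, so~$C$ is affine on it there.

Next,~$W+C$ is bounded. Indeed, take the steep chord of~$C$ through~$z$, and let a bar denote linear interpolation between its endpoints. Then
\[
W(z)+C(z)=\big(W(z)-\overline W(z)\big)+\overline V(z).
\]
The bracket is unchanged by adding an affine function to~$W$. It is bounded because~$\beta_W$, the kinks of~$W$, and the lengths of steep chords are bounded.

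The function~$P=z_1^2+2(1-z_2^2)\geq0$ is strictly concave along steep lines. For~$\eta>0$, the continuous function~$G-W-C+\eta P$ attains its minimum on~$\Pi$. It is strictly concave on the segments found above, so the minimum is attained on~$\partial\Pi$. There~$W+C=V\leq G$, so the minimum is non-negative. Let~$\eta\to0$.
\end{proof}

\section{Conclusion}\label{S5}
\subsection{Proof of Proposition~\ref{Key}}
Let~$|G|\leq M$. In the second statement we assume, by symmetry, that~$x_2\leq0$. Apply Lemma~\ref{approx} with~$\eps=1/n$ to get~$\Pi_n$, $w_n$, and~$V_n$.

If~$D(\mu)=0$, put~$F_n=V_n$. Otherwise, split~$V_n=W+Y$ as in Section~\ref{S4} and put~$F_n=W+L$, where~$L\geq C$ is affine and~$L(x)=C(x)$. Then~$\beta_{F_n}\geq0$, and~$F_n(x)\leq G(x)$ by Proposition~\ref{compare}. If~$G$ is even, then~$C$ depends only on~$z_1$, so~$L$ and~$F_n$ are even.

In both cases,~$F_n$ is a lattice solution,~$F_n\geq V_n$ on~$\partial\Pi_n$, and~$V_n-F_n$ is diagonally concave. Let~$\tilde F_n$ be given by Proposition~\ref{decomp}, and let~$B_n$ be its bilinear term. Formula~\eqref{tildeF} defines~$\tilde F_n$ on all of~$\Sigma$. We have
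\begin{equation}\label{props}
\tilde F_n(x)\leq G(x),\qquad\tilde F_n\geq G-\tfrac1n\ \text{ on }\partial\Pi_n,\qquad\beta_{B_n}D(\mu)\geq0,
\end{equation}
and~$V_n-\tilde F_n$ is diagonally concave on~$\Pi_n$.

\paragraph{Uniform bounds.} Let~$\Delta$ be a second difference along a diagonal, with its three points in~$\Pi_n$. Then~$\Delta Q\geq0$ for every~$Q$, and
\begin{equation}\label{mass}
\sum_Qc_Q\,\Delta Q=-\Delta\tilde F_n\leq-\Delta V_n\leq4M.
\end{equation}
Consider the compact family formed by the horizontal~$Q$ with vertices in~$[0,1]\times[-1,1]$ and the vertical~$Q$ whose closed quadrants contain~$x$. Each of them has a side that meets the interior of~$\Sigma$. So each has a positive diagonal second difference with all three points in the interior of~$\Sigma$. By compactness, there are finitely many such differences whose sum is bounded away from zero on the whole family. For large~$n$, we may apply~\eqref{mass} to these differences and to their horizontal shifts. We obtain a constant~$A$, independent of~$n$ and~$j$, such that
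\[
\sum_{Q\ \mathrm{vertical}}c_Q\leq A,\qquad\sum_{\substack{Q\ \mathrm{horizontal}\\ \text{vertex in }[j,j+1]\times[-1,1]}}c_Q\leq A\quad\text{for all }j\in\Z.
\]
Hence the two sums in~\eqref{tildeF} are bounded and Lipschitz on compact subsets of~$\Sigma$, uniformly in~$n$.

By~\eqref{props} and diagonal concavity,~$\tilde F_n\geq-M-1$ on~$\Pi_n$. So the~$B_n$ are uniformly bounded from below near~$x$ and from above at~$x$. The value~$B_n(x)$ is the mean of the values of~$B_n$ at the vertices of a small square with diagonal sides centered at~$x$. These four values are therefore bounded, and so are the coefficients of~$B_n$. Thus the~$\tilde F_n$ are uniformly Lipschitz on compact subsets of~$\Sigma$.

Finally,~$T_Q\geq-4$ on~$\Sigma$, and~$T_Q\geq0$ at horizontal distance at least~$2$ from the vertex. Therefore, the sum of the negative parts of the terms~$c_QT_Q$ is uniformly bounded, and
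\begin{equation}\label{lower}
\tilde F_n(z)\geq-A'(1+z_1^2),\qquad z\in\Sigma,
\end{equation}
with~$A'$ independent of~$n$.

\paragraph{Passage to the limit.} The last bounds allow us to integrate~\eqref{tildeF} term by term. Note that~$T_Q(x)=0$ for all its horizontal terms. For~$\mu\in\MM(x)$, formulas~\eqref{tests}, \eqref{bilin}, \eqref{Ttest}, and~\eqref{props} give
\[
\int\tilde F_n\,d\mu\leq\tilde F_n(x)-\beta_{B_n}D(\mu)\leq G(x).
\]
For~$\mu\in\NN(x)$ and even~$G$, the same bound holds for~$\int\tilde F_n(t,-1)\,d\mu(t)$. Indeed,~$B_n$ is even, so~$\int B_n(t,-1)\,d\mu=B_n(x)-\beta_{B_n}D(\mu)$. The other terms are of the kinds listed in the second statement of Proposition~\ref{decomp}. By~\eqref{trace1} and~\eqref{trace2}, they are controlled by~\eqref{tails} and~\eqref{humps}.

On the square with vertices~$(t,\pm1)$ and~$(t\pm1,0)$, the function~$G$ dominates the bilinear interpolation of its four corner values. Together with~\eqref{props} and the Lipschitz bound, this gives
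\[
\liminf_n\tilde F_n(t,\pm1)\geq\liminf_nG(t,\pm w_n)\geq G(t,\pm1)\qquad\text{for every }t\in\R.
\]
Fatou's lemma, which applies by~\eqref{lower}, finishes the proof.\qed

\subsection{Proof of Theorem~\ref{ThBMO}}
We use the rising sun lemma in the form given by Klemes~\cite{Kle}. If~$\zeta\in L_1([0,1])$ and~$s\geq\int_0^1\zeta$, there are at most countably many disjoint intervals such that~$\zeta$ has average~$s$ on each of them and~$\zeta\leq s$ almost everywhere outside their union. Klemes applied it to monotone rearrangements in~$\BMO$; the first half of the next proof follows his idea.

\begin{Le}\label{BMOlaws}
A probability measure~$\mu$ with mean~$x_1$ is the law of a function~$\zeta$ with~$\|\zeta\|_{\BMO}\leq1$ if and only if its variance is at most~$1$ and~\eqref{tails} holds.
\end{Le}
\begin{proof}
Let~$\|\zeta\|_{\BMO}\leq1$ and~$s\geq x_1$. Put~$T(t)=((t-s)^2-1)\mathbf{1}_{t>s-1}$. Since~$T(t)\leq(t-s)^2-1$, the integral of~$T(\zeta)$ over each rising sun interval is non-positive. Outside these intervals,~$\zeta\leq s$ and so~$T(\zeta)\leq0$. This proves the first half of~\eqref{tails}. The second half is symmetric.

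Conversely, let~$\zeta$ be non-decreasing with law~$\mu$. Take~$I=[\theta_1,\theta_2]\subset(0,1)$ and put~$c_i=\zeta(\theta_i)$. It suffices to find~$s$ with~$\int_I((\zeta-s)^2-1)\leq0$. If~$c_2-c_1\leq2$, take~$s=(c_1+c_2)/2$. Now let~$c_2-c_1>2$. If~$c_1+1\geq x_1$, take~$s=c_1+1$. By~\eqref{tails}, the integral over~$(\theta_1,1)$ is non-positive, while the integrand is non-negative on~$(\theta_2,1)$. The case~$c_2-1\leq x_1$ is symmetric. In the remaining case take~$s=x_1$. The integral over~$(0,1)$ is non-positive, and the integrand is non-negative outside~$I$.
\end{proof}

The lemma and Theorem~\ref{Marginal} give the formulas for~$\UB[f](x)$ and~$\VB[f](x)$. If~$x_2=0$, the right-hand side of~\eqref{humps} vanishes, and we get~\eqref{midline}.

Let~$0<|x_2|<1$. Put~$c=\sqrt{1-x_2^2}>r$ and~$f(t)=-(c^2-(t-x_1)^2)^+$. A function taking the values~$x_1\pm c$ on the two halves of~$[0,1]$ shows that the right-hand side of~\eqref{old1} is zero. By~\eqref{humps},~$\UB[f](x)\leq-(c-r)^2<0$.\qed

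\section{Supplementary material}\label{S6}
\subsection{Proof of Theorem~\ref{Finite}}
All implicit constants in this subsection are absolute. Shifting~$f$ by~$m$ changes~$\|f\|_*$ by a factor of at most~$e^{|m|}$. By Theorem~\ref{ThBMO},
\[
\VB[f](x)\leq\B[f](x_1,x_1^2+1-x_2^2),\qquad\VB[f]\leq\UB[f].
\]
One diagonal step gives~$\VB[f](x)\geq(1-|x_2|)\,\VB[f](x_1-|x_2|,0)$. In view of Theorem~\ref{Marginal} and Lemma~\ref{BMOlaws}, it remains to prove that~$\int f\,d\mu\lesssim\|f\|_*$ for~$\mu\in\NN(0,0)$ and that~$\VB[f](0,0)\gtrsim\|f\|_*$.

\paragraph{The upper bound.} We have~$f\leq e\|f\|_*$ on~$[-1,1]$. By symmetry, it suffices to estimate the integral over~$[1,\infty)$. Put
\[
S(c)=\int\big((t-c)^+\big)^2\,d\mu(t),\qquad R=-S'-S.
\]
Condition~\eqref{tails} with~$s=c+1$ says that~$R(c)\geq0$ for~$c\geq-1$. Since~$(e^cS)'=-e^cR$ and~$S(-1)\leq2$, we get
\[
\int_{-1}^\infty e^cR(c)\,dc\leq1,\qquad\mu([c,\infty))\leq S(c-1)\leq e^{1-c}\quad\text{for }c\geq0.
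\]
Also,~$R''=2\mu-2\mu((c,\infty))\,dc$ in the sense of distributions. Let~$I\subset[1,\infty)$ be an interval with~$|I|\leq1$. Test the last identity against a smooth function~$\chi$ with~$\mathbf{1}_I\leq\chi\leq\mathbf{1}_{3I}$ and~$|\chi''|\lesssim|I|^{-2}$. For the measure~$d\nu=e^t\,d\mu$ this gives
\[
\nu(I)\leq A|I|+A|I|^{-2}\int_{3I}e^cR(c)\,dc
\]
with an absolute constant~$A$. In particular,~$\nu(I)\leq2A$ if~$|I|=1$.

Let~$I_j$ be the maximal half-open dyadic intervals in~$[1,\infty)$ with~$|I_j|<1$ and~$\nu(I_j)>2A|I_j|$. Then
\[
\nu(I_j)\leq4A|I_j|,\qquad|I_j|^3\leq\int_{3I_j}e^cR(c)\,dc.
\]
From any finite subfamily, Vitali's lemma selects intervals with disjoint triples whose ninefold dilations cover the subfamily. Disjoint subintervals of an interval~$J$ satisfy~$\sum|I_j|^3\leq|J|^3$. Hence~$\sum_j|I_j|^3\leq9^3$, and the~$I_j$ split into boundedly many families with~$\sum|I_j|^3\leq1$. Therefore,
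\[
\int_{\bigcup I_j}f\,d\mu\leq4A\sum_j|I_j|\sup_{I_j}e^{-t}f(t)\lesssim\|f\|_*.
\]
On the rest of~$[1,\infty)$ we have~$\nu\leq2A\,dt$. Fine partitions of bounded intervals show that~$\int e^{-|t|}f(t)\,dt\leq\|f\|_*$. This proves the upper bound.

\paragraph{The lower bound.} Take disjoint intervals~$I_j$ with~$\sum|I_j|^3\leq1$ and points~$\tau_j\in I_j$. Each interval lies in~$[-1,\infty)$ or in~$(-\infty,1]$. By symmetry, we may assume that all of them lie in~$[-1,\infty)$. Choose a partition~$-1=t_0<\dots<t_m$ that contains the points~$\tau_j$ and the endpoints of the~$I_j$, and has no other points inside the~$I_j$. We make it so fine elsewhere that the steps~$h_i=t_{i+1}-t_i$ satisfy~$h_i\leq1$ and~$\sum h_i^3\leq2$.

We now use a discrete version of the horizontal herringbone of~\cite{SVZ}. Start at~$(0,0)$. From~$(t_i+1,0)$, move diagonally to~$(t_i,-1)$ or to~$(t_i+1+h_i/2,\,h_i/2)$. From the latter point, move to~$(t_{i+1},1)$ or to~$(t_{i+1}+1,0)$. At~$(t_m+1,0)$, finish with one diagonal step.

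Given that stage~$i$ is reached, it ends at each of its two boundary points with probability~$h_i/(2+h_i)$. It leads to the next stage with probability
\[
\frac{2-h_i}{2+h_i}\geq e^{-h_i-h_i^3}.
\]
So stage~$i$ is reached with probability at least~$e^{-t_i-3}$. Each~$\tau_j$ is an endpoint of a step of length at least~$|I_j|/2$ lying in the closure of~$I_j$, and different~$j$ give different steps. Hence
\[
\VB[f](0,0)\geq\E f(\psi_\infty)\gtrsim\sum_j|I_j|\,e^{-|\tau_j|}f(\tau_j).
\]
Taking the supremum finishes the proof.\qed

\subsection{Remaining questions}
\begin{enumerate}
\item Theorems~\ref{Joint} and~\ref{Marginal} describe weak closures. Which of the limit measures are terminal laws of martingale transforms with infinitely many steps?
\item Our description of joint laws requires~$|\varphi_\infty|=1$. Is there an explicit description when the terminal law may charge the interior of~$\Sigma$?
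\item The conjectures of~\cite{SVZ} on smoothness and on the ring, and its question on Hilbert space valued martingales, are not treated here. Does the decomposition of Section~\ref{S3} have analogs in those settings?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Bur} D.~L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984), 647--702.

\bibitem{Gue} A.~Guerra, \emph{Extremal rank-one convex integrands and a conjecture of \v{S}ver\'ak}, Calc. Var. \textbf{58} (2019), 201.

\bibitem{ISVZ} P.~Ivanisvili, D.~M. Stolyarov, V.~I. Vasyunin, and P.~B. Zatitskiy, \emph{Bellman function for extremal problems in $\BMO$ II: evolution}, Mem. Amer. Math. Soc. \textbf{255} (2018), no.~1220.

\bibitem{Kle} I.~Klemes, \emph{A mean oscillation inequality}, Proc. Amer. Math. Soc. \textbf{93} (1985), 497--500.

\bibitem{Nov} M.~I. Novikov, \emph{Sufficient conditions for the minimality of biconcave functions}, Algebra i Analiz \textbf{34} (2022), no.~5, 173--210.

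\bibitem{Nov2} M.~I. Novikov, \emph{Sharp bounds for the distribution of martingale transforms of bounded functions}, as cited in E.~Dobronravov, arXiv:2608.08783.

\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{An extension of a theorem of Marcinkiewicz and some of its applications}, J. Math. Mech. \textbf{8} (1959), 263--284.

\bibitem{SVZ} D.~Stolyarov, V.~Vasyunin, and P.~Zatitskii, \emph{Martingale transforms of bounded random variables and indicator functions of events}, Calc. Var. \textbf{64} (2025), 252; arXiv:2310.02362.

\bibitem{SZ} D.~M. Stolyarov and P.~B. Zatitskiy, \emph{Theory of locally concave functions and its applications to sharp estimates of integral functionals}, Adv. Math. \textbf{291} (2016), 228--273.

\bibitem{Sve} V.~\v{S}ver\'ak, \emph{New examples of quasiconvex functions}, Arch. Ration. Mech. Anal. \textbf{119} (1992), 293--300.

\bibitem{Tar} L.~Tartar, \emph{Some remarks on separately convex functions}, Microstructure and Phase Transition, IMA Vol. Math. Appl. \textbf{54}, Springer, 1993, 191--204.

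\bibitem{V2} V.~Vasyunin, \emph{Some extremal problems for martingale transforms. II}, arXiv:2507.09332.

\bibitem{V3} V.~Vasyunin, \emph{Some extremal problem for martingale transforms. III}, arXiv:2609.12719.

\bibitem{VZ} V.~Vasyunin and P.~Zatitskii, \emph{Some extremal problems for martingale transforms. I}, J. Math. Sci. \textbf{284} (2024), 735--766; arXiv:2401.00053.
\end{thebibliography}
\end{document}
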